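# Asymptotically Bayes-optimal filtering for chaotic dynamics without an ensemble, and its equivalence with Pesin's entropy formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical experiments have shown that a data assimilation (DA) scheme which propagates one state can rival a well-tuned ensemble Kalman filter. We prove a stronger statement in the limit of small observation noise, with the exact Bayesian filter as the benchmark. For smooth, invertible and observable dynamics, we construct an explicit single-state filter. Its excess mean square error, divided by the noise variance, is asymptotically bounded above and below by multiples of $\Lambda-h$, where $\Lambda$ is the sum of the positive Lyapunov exponents and $h$ is the Kolmogorov–Sinai entropy. The filter is therefore asymptotically optimal if and only if Pesin's formula $h=\Lambda$ holds. In that case the Bayesian error covariance is asymptotically a function of the forecast state, and every optimal scheme, learned or not, must use the corresponding gain. No hyperbolicity is assumed. For the fully observed Lorenz 96 model, we also obtain a finite-noise bound, valid from any initial state and at all times after spin-up, whose constants depend on the amplitude of the states but not on their dimension.

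> Tracking a chaotic system seems to require a record of the current uncertainty, usually kept in a costly ensemble of forecasts. Neural networks have recently tracked such systems accurately without that record. We ask how much is lost by discarding it. When the observations are precise, the loss is governed by the difference between the rate at which the dynamics stretch volumes and the rate at which they produce information. These rates coincide for Sinai–Ruelle–Bowen (SRB) measures, the standard statistical description of chaotic attractors. For such systems, no ensemble of any size improves on a single state at leading order.

## I. INTRODUCTION

### A. Context and problem

Consider a true trajectory and its observations,

$$x_{k+1}=M(x_k),\qquad y_k=\mathcal H(x_k)+\sigma\xi_k,\qquad k\in\mathbb Z,\tag{1}$$

where $M$ and $\mathcal H$ are known and the $\xi_k\sim N(0,I)$ are independent of each other and of $x_0$. A fixed observation error covariance can be absorbed into $\mathcal H$. A *single-state* filter computes its analysis $x^a_k$ from $y_k$ and the forecast $x^f_k=M(x^a_{k-1})$, and from nothing else.

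Bocquet et al. [1] trained such a filter on the Lorenz 96 (L96) model. Its root mean square error was 0.185, against 0.179 for the ensemble Kalman filter (EnKF) and 0.40 for 3D-Var. They conjectured that the network must learn a map from the forecast state to the analysis error covariance, and attributed this map to a multiplicative ergodic theorem. Sakov [2] built such a map explicitly, by integrating the forecast backward and running the Kalman covariance recursion forward, and reported 0.181 against 0.180 for the EnKF. Bocquet et al. [3] then examined the local patterns used by the network and extended the experiments to more nonlinear regimes. These comparisons are numerical, and their benchmarks are themselves approximate filters.

Rigorous results address other aspects of the problem. Long-time errors of order $\sigma$ have been proved for the Bayesian filter [4] and the EnKF [5], without a sharp constant. A localized continuous-time ensemble filter has been analyzed in high dimension [6]. Gaussian approximations and asymptotic efficiency are known on a fixed time window [7] and for noise-driven signals [8]. The stationary Bayesian filter is stable for uniformly hyperbolic dynamics [9]. For linear dynamics, the Kalman covariance forgets its initial value and, without model noise, collapses onto the unstable-neutral subspace [10, 11]. To our knowledge, no earlier result identifies the leading-order error of the stationary Bayesian filter for general deterministic chaos, or decides whether one state can attain it.

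### B. Objectives

We compare a single-state filter with the Bayesian filter that knows the invariant measure and the entire past of the observations. This benchmark is at least as accurate in mean square as every ensemble, particle, variational or learned filter.

Our gain uses Sakov's backward integration, in a finite-window form familiar from limited-memory filtering and receding-horizon control [12]. The contribution lies in the optimality theorem, its converse, and the dimension-independent estimate. Section II defines the scheme, Sec. III states the results, and Sec. IV proves and interprets them. Technical estimates are proved in the supplementary material.

## II. SETUP

### A. Dynamics and observations

Let $M$ be a $C^2$ diffeomorphism of $\mathbb R^n$, let $\mathcal H:\mathbb R^n\to\mathbb R^p$ be $C^2$, and write $H=D\mathcal H$. The law $\mu$ of $x_0$ is invariant and ergodic, with compact support $X$. Let $h$ be its entropy and $\Lambda$ the sum of its positive Lyapunov exponents, both per cycle.

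Ruelle's inequality states that $h\le\Lambda$. Equality, known as Pesin's formula, holds if and only if $\mu$ has absolutely continuous conditional measures on unstable manifolds, which is the SRB property [13]. Our proofs use only the equality.

We assume **observability**: for some $r\ge1$, the map

$$\mathcal U=(\mathcal H\circ M,\dots,\mathcal H\circ M^r)$$

is injective on $X$, and $U=D\mathcal U$ is injective at every point of $X$. Full observation, $\mathcal H=\mathrm{id}$, satisfies this with $r=1$.

By compactness, $\mathcal U$ has a Lipschitz inverse on $\mathcal U(X)$. A least-squares fit over $X$ to the last $r$ observations therefore gives an estimate $\tilde x_k\in X$ with

$$|\tilde x_k-x_k|\le C\sigma\,|(\xi_{k-r+1},\dots,\xi_k)|.\tag{2}$$

Put $L_j=D(\mathcal H\circ M^j)$ for $j\in\mathbb Z$. On $X$, the sums $\sum_{j=0}^{r-1}L_j^\top L_j$ and $\sum_{j=0}^{r-1}L_{-j}^\top L_{-j}$ are uniformly positive definite. The matrices $\bar J_t=\sum_{j=0}^tL_{-j}^\top L_{-j}$ increase with $t$, so we may define

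$$P(x)=\lim_{t\to\infty}\bar J_t(x)^{-1}\quad(x\in X),\qquad p_*=\int\operatorname{tr}P\,d\mu.\tag{3}$$

This $P$ is the limiting Kalman covariance for the dynamics linearized about the true orbit.

### B. Analysis operator and its explicit representation

Choose $B$ such that $X\subset[-B+1,B-1]^n$. Let $\Pi$ be componentwise clipping to the box $\mathcal B=[-B,B]^n$. For a small constant $c>0$, set

$$T=\lfloor c\log(1/\sigma)\rfloor,\qquad\alpha=e^{-1/T}.$$

Given $x\in\mathbb R^n$, start from $z_0=\Pi x$ and $Z_0=I$, and define

$$z_{j+1}=\Pi M^{-1}(z_j),\qquad Z_{j+1}=D(M^{-1})(z_j)Z_j,$$

$$J_T(x)=\sum_{j=0}^T\alpha^jZ_j^\top H(z_j)^\top H(z_j)Z_j.\tag{4}$$

On $X$ the clipping is inactive, and $J_T=\sum_{j\le T}\alpha^jL_{-j}^\top L_{-j}\ge\kappa I$ for some $\kappa>0$ independent of $T\ge r$. Let $P_T(x)$ be the inverse of $J_T(x)$ after raising any eigenvalue below $\kappa$ to $\kappa$. With full observation we take $\kappa=1$, and $P_T=J_T^{-1}$ everywhere.

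Write $d_k=y_k-\mathcal H(x_k^f)$ for the innovation. The **plain scheme** is

$$x_k^a=\Pi\big[x_k^f+P_T(x_k^f)H(x_k^f)^\top d_k\big],\qquad x_0^a=\tilde x_0.\tag{5}$$

Its *admissible times* are $T^3\le k\le\exp(\sigma^{-1/4})$.

With full observation, a local background check removes both the initialization and the upper time limit. Arrange the coordinates on a ring with distance $|i-j|$. Let $\delta=\sigma^{3/4}$, $\ell=\sigma^{-1/10}$ and $\psi(s)=\min\{1,\max\{0,2-|s|\}\}$. For a vector $v$, let $\chi(v)$ be the diagonal matrix with entries

$$\chi(v)_{ii}=\min_j\big[\psi(v_j/\delta)+|i-j|/\ell\big].$$

The **guarded scheme** starts from any fixed state in $\mathcal B$ and reads

$$x_k^a=\Pi\big[y_k-(I-P_T(x_k^f))\,\chi(d_k)\,d_k\big].\tag{6}$$

It agrees with the update (5) when no component of $d_k$ exceeds $\delta$ in modulus. Otherwise it discards the forecast near the offending sites. All times $k\ge T^3$ are admissible.

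### C. Scores

Let $\mathcal Y_k$ be the $\sigma$-algebra generated by $(y_j)_{j\le k}$, and let $\bar x_k=\mathbb E[x_k|\mathcal Y_k]$. The errors of our scheme and of the Bayesian filter are

$$\mathcal E_k=\mathbb E|x_k^a-x_k|^2,\qquad\mathcal E_*=\mathbb E|\bar x_k-x_k|^2.$$

The latter does not depend on $k$. Every $\mathcal Y_k$-measurable estimate $x'$ satisfies

$$\mathbb E|x'-x_k|^2=\mathcal E_*+\mathbb E|x'-\bar x_k|^2.\tag{7}$$

The single state also provides a probabilistic forecast of the next $r$ observations:

$$N\big(\mathcal U(x_k^a),\,\sigma^2S(x_k^a)\big),\qquad S=I+UP_TU^\top.\tag{8}$$

Let $\mathcal D_k$ be the expected Kullback–Leibler divergence of the true law of $(y_{k+1},\dots,y_{k+r})$ given $\mathcal Y_k$, relative to (8).

## III. RESULTS

### A. One state against the exact filter

**Theorem 1.** *Under the assumptions of Sec. II A, fix a sufficiently small $c>0$. For either scheme, the following hold as $\sigma\to0$, uniformly over admissible times.*

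*(a) $\mathcal E_k/\sigma^2\to p_*$, and $p_*>0$ if $\Lambda>0$.*

*(b) $\mathcal D_k\to r(\Lambda-h)$.*

*(c) There are constants $c_1,c_2>0$ such that*

$$c_1(\Lambda-h)-o(1)\le\frac{\mathcal E_k-\mathcal E_*}{\sigma^2}\le c_2(\Lambda-h)+o(1).$$

*(d) Pesin's formula is equivalent to $\mathcal E_k-\mathcal E_*=o(\sigma^2)$, and also to*

$$\mathbb E\,\big\|\sigma^{-2}\operatorname{Cov}(x_k|\mathcal Y_k)-P_T(x_k^f)\big\|\to0.\tag{9}$$

The Bayesian filter has already seen infinitely many observations when $\sigma$ is sent to zero. A linearization on a fixed window does not control this order of limits.

**Corollary.** *Assume $h=\Lambda$. Let $x_k^\theta\in\mathcal B$ be any filter, depending on $\sigma$, whose mean square error at times $k-1$ and $k$ is at most $\sigma^2(p_*+o(1))$. Put $f_k=M(x_{k-1}^\theta)$. Then*

$$\mathbb E\,\big|x_k^\theta-f_k-P_T(f_k)H(f_k)^\top\big(y_k-\mathcal H(f_k)\big)\big|^2=o(\sigma^2).$$

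*The same holds with the gain $P(x_k)H(x_k)^\top$.*

A network that reaches the optimal error must therefore reproduce this update, whatever its architecture. Together with (9), this proves a small-noise form of the conjecture of Ref. [1].

### B. Robustness to the dimension

Now let $M$ be the time-$\Delta t$ flow of L96 on a ring of $n\ge4$ sites,

$$\dot u_i=(u_{i+1}-u_{i-2})u_{i-1}-u_i+F,$$

with full observation. We use the finite-time expansion rate

$$\Lambda_t=\frac1{2t}\int\log\det\sum_{j=0}^tL_j^\top L_j\,d\mu,$$

which tends to $\Lambda$ by Lemma 4 below.

**Theorem 2.** *There are $c,\sigma_0,C>0$, depending only on $B$, $F$ and $\Delta t$, with the following property. For every $n$, every ergodic $\mu$ supported in $[-B+1,B-1]^n$, every $\sigma\le\sigma_0$, every initial state in $\mathcal B$ and every $k\ge T^3$, the guarded scheme satisfies*

$$\frac{\mathcal E_k-\mathcal E_*}{n\sigma^2}+\frac{\mathcal D_k}{n}\le C\left(\frac{\Lambda_T-h}{n}+\frac{\log T}{T}\right).\tag{10}$$

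*Its gain is localized: $|P_T(x)_{ij}|\le2\exp(-e^{-CT}|i-j|)$ for all $x$.*

No SRB property is assumed in Theorem 2. The same parameters $T,\alpha,\delta,\ell$ serve for every $n$.

## IV. PROOFS AND INTERPRETATION

Throughout, $C$ is a constant independent of $c$, $\sigma$ and $k$, and $\Gamma$ stands for a bound of the form $e^{CT}$. Both may change from line to line. Only finitely many such bounds occur, so we choose $c\le1/2$ small enough that each satisfies $\Gamma\le\sigma^{-1/100}$. In the setting of Theorem 2, these constants depend only on $B,F,\Delta t$. The noise level is always taken sufficiently small.

We write $|v|_q$ for the $\ell^q$ norm, $|v|=|v|_2$, and $\|v\|_q=(n^{-1}\mathbb E|v|_q^q)^{1/q}$.

### A. Expansion of the DA cycle

**Lemma 1.** *On $\mathcal B$, the Euclidean operator norms of $P_T$, $U$, $DM$ and $(DM)^{-1}$ are at most $C$, and $M$ is $C$-Lipschitz in $\ell^2$ and $\ell^4$. For $x,x'\in\mathcal B$, $Y\in\{P_T,S\}$ and $f\in\{M,\mathcal U\}$,*

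$$|P_T(x)v|_4\le\Gamma|v|_4,\qquad|(Y(x)-Y(x'))v|\le\Gamma|x-x'|_4|v|_4,\tag{11}$$

$$|f(x')-f(x)-Df(x)(x'-x)|\le C|x'-x|_4^2.\tag{12}$$

The proof is in Supplement A. Since $P_T=P_T\circ\Pi$, the bounds on $P_T$ extend to $\mathbb R^n$.

Along the true orbit, define

$$A_k=DM(x_{k-1}),\quad H_k=H(x_k),\quad K_k=P_T(x_k)H_k^\top,\quad\Psi_k=(I-K_kH_k)A_k.$$

Also put $|v|_{(k)}^2=v^\top J_T(x_k)v$, so that $\sqrt\kappa|v|\le|v|_{(k)}\le\Gamma|v|$.

**Lemma 2.** *We have $|\Psi_kv|_{(k)}\le\sqrt\alpha\,|v|_{(k-1)}$. Given the true orbit, the stationary solution of*

$$\varepsilon_k=\Psi_k\varepsilon_{k-1}+K_k\xi_k\tag{13}$$

*is centered Gaussian with a covariance $\Sigma(x_k)$ satisfying $P\le\Sigma\le P_T$. Moreover, $P_T\to P$ pointwise and boundedly on $X$.*

*Proof.* Write $J=J_T(x_k)=H_k^\top H_k+G_k$. Shifting the summation index in (4) gives

$$A_k^\top G_kA_k\le\alpha J_T(x_{k-1}).\tag{14}$$

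Now $\Psi_k=J^{-1}G_kA_k$, and $0\le G_k\le J$ implies $G_kJ^{-1}G_k\le G_k$. Hence $\Psi_k^\top J\Psi_k\le\alpha J_T(x_{k-1})$. This proves the contraction, and (13) is solved by a convergent Gaussian series.

By (14), $G_k^{1/2}A_kP_T(x_{k-1})^{1/2}$ has norm at most one. Therefore

$$\Psi_kP_T(x_{k-1})\Psi_k^\top+K_kK_k^\top\le J^{-1}(G_k+H_k^\top H_k)J^{-1}=P_T(x_k).$$

Iteration gives $\Sigma\le P_T$.

Next, $\bar J_{t+1}(x_k)^{-1}$ is the Kalman update of the forecast covariance $A_k\bar J_t(x_{k-1})^{-1}A_k^\top$. The Kalman gain minimizes the updated covariance among all gains. Comparing it with $K_k$ and letting $t\to\infty$ gives

$$P(x_k)\le\Psi_kP(x_{k-1})\Psi_k^\top+K_kK_k^\top.$$

Iteration gives $P\le\Sigma$. Finally, $e^{-t/T}\bar J_t\le J_T\le\bar J_T$ for $t\le T$. Letting $T\to\infty$ and then $t\to\infty$ yields $P_T\to P$. ∎

**Lemma 3.** *For either scheme, the error $e_k=x_k^a-x_k$ satisfies, at admissible times,*

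$$\|e_k/\sigma-\varepsilon_k\|_2\le\sigma^{1/12},\qquad\|e_k\|_4\le\Gamma\sigma^{3/4}.\tag{15}$$

The proof is in Supplement B.

### B. Identifying the information rates

We compare the information that the Gaussian forecast (8) expects to gain from new observations with the information that they actually carry. The first quantity is governed by $\Lambda$, as in linear filtering theory [14].

**Lemma 4.** *We have $\Lambda_t\to\Lambda$ and*

$$\tfrac12\int\log\det(I+UPU^\top)\,d\mu=r\Lambda.\tag{16}$$

*With full observation, $\frac12\int\log\det S\,d\mu\le\Lambda_T+n/(2T)$.*

*Proof.* Let $W_t=\sum_{j=0}^tL_j^\top L_j$. Hadamard's inequality in an Oseledets basis gives $\limsup(2t)^{-1}\log\det W_t\le\Lambda$ almost everywhere. Keeping only the first $r$ and last $r$ terms gives $W_t\ge C^{-1}(I+\Phi^\top\Phi)$ for large $t$, where $\Phi=DM^{t-r+1}$. Oseledets' theorem for the singular values of $\Phi$ gives the matching lower limit. Bounded convergence yields $\Lambda_t\to\Lambda$.

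For $0<\beta\le1$ and $t\ge r-1$, put

$$J_t^\beta=\sum_{j=0}^t\beta^jL_{-j}^\top L_{-j},\qquad V_t^\beta=\int\log\det\sum_{j=0}^t\beta^{-j}L_j^\top L_j\,d\mu.$$

The identity $L_j(M^tx)DM^t(x)=L_{j+t}(x)$ and the invariance of $\mu$ give

$$V_{t+s}^\beta-V_t^\beta=\int\Big[\log\det\Big(J_t^\beta+\sum_{j=1}^s\beta^{-j}L_j^\top L_j\Big)-\log\det J_t^\beta\Big]d\mu.\tag{17}$$

For $\beta=1$ and $s=r$, the right side tends to $\int\log\det(I+UPU^\top)d\mu$. Since $V_t^1/t\to2\Lambda$, this proves (16).

With full observation, take $\beta=\alpha$ and $s=1$. The increments (17) are nonincreasing in $t$, because $J_t^\alpha$ increases. Also $V_0^\alpha=0$, and $\alpha^{-j}\le e$ for $j\le T$. Thus

$$\int\log\det S\,d\mu\le V_{T+1}^\alpha-V_T^\alpha\le V_T^\alpha/T\le2\Lambda_T+n/T.\qquad∎$$

The second quantity is the mutual information rate

$$I_\sigma=I(x_0;y_0\,|\,\mathcal Y_{-1})=\lim_{m\to\infty}m^{-1}I(x_0;y_1,\dots,y_m).$$

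It equals the differential entropy rate of $(y_k)$ minus that of $(\sigma\xi_k)$.

Let $Q$ be a grid of cubes of side $\rho=e^{-t}$, shifted by $(s,\dots,s)$. Let $h(Q)$ be the entropy rate of the itinerary $(Q(x_k))$, and let $\bar h(t)$ be its average over $s$ uniform in $[0,\rho)$. Then $h(Q)\le h$, and $\bar h(t)\to h$ because the diameters tend to zero [15].

We need a rounding estimate for the Shannon entropy $\operatorname{Ent}$. If random vectors $x,x'$ do not depend on the shift, and $\mathbb E|x-x'|_1\le n\theta\rho$ with $0<\theta\le1/2$, then

$$\text{the shift average of }\operatorname{Ent}(Q(x)\,|\,x')\text{ is at most }Cn\sqrt\theta.\tag{18}$$

Indeed, let $N_i$ be the difference between the cell indices of $x$ and $x'$ in coordinate $i$. The shift average of $\sum_i\mathbb E|N_i|$ is $\mathbb E|x-x'|_1/\rho$. Comparison with the law proportional to $\theta^{|N|}$ gives

$$\operatorname{Ent}(N_i)\le\log\frac{1+\theta}{1-\theta}+\mathbb E|N_i|\log\frac1\theta.$$

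Summing over $i$ and averaging proves (18).

**Lemma 5.** *With $t=\frac12\log(1/\sigma)$, we have $\bar h(t)-Cn\sigma^{1/4}\le I_\sigma\le h$. In particular, $I_\sigma\to h$.*

*Proof.* Given a cell of side $\rho$, the total variance of $\mathcal H(x_k)$ is at most $Cn\rho^2$. Conditioning on the itinerary and using the Gaussian channel bound gives $I_\sigma\le h(Q)+Cn\rho^2/\sigma^2$. Let $\rho\to0$.

For the lower bound, use the estimates (2), or $\tilde x_k=y_k$ with full observation. By data processing,

$$I(x_0;y_{2-r},\dots,y_m)\ge\operatorname{Ent}(Q(x_1),\dots,Q(x_m))-\sum_{k=1}^m\operatorname{Ent}(Q(x_k)\,|\,\tilde x_k).$$

Divide by $m$, let $m\to\infty$, and apply (18) with $\rho=\sqrt\sigma$ and $\theta=C\sqrt\sigma$. ∎

### C. What is lost? – Comparison with the Bayesian filter

In this subsection, a hat denotes evaluation at $x_k^a$, and matrices without a hat are evaluated at $x_k$. Set

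$$w=\frac{(y_{k+1},\dots,y_{k+r})-\mathcal U(x_k^a)}\sigma,\qquad\zeta=(\xi_{k+1},\dots,\xi_{k+r}),\qquad u=-\frac{e_k}\sigma.$$

By (12) and (15),

$$w=\hat Uu+\zeta+\varrho,\qquad\|\varrho\|_2\le\Gamma\sigma^{1/2}.\tag{19}$$

The noise $\zeta$ is independent of $(u,\varrho,\mathcal Y_k)$. Similarly, $w^\circ=\zeta-U\varepsilon_k$ satisfies $\|w-w^\circ\|_2\le C\sigma^{1/12}$. Given the true orbit, $w^\circ$ is centered Gaussian with covariance $I+U\Sigma U^\top\le S\le CI$.

**Lemma 6.** *At admissible times,*

$$\mathcal D_k=\frac12\int\Big[\log\det S-\operatorname{tr}\big(S^{-1}U(P_T-\Sigma)U^\top\big)\Big]d\mu-rI_\sigma+O(n\sigma^{1/12}).\tag{20}$$

*Proof.* The conditional differential entropy of $w$ given $\mathcal Y_k$ is $rI_\sigma+\frac{rp}2\log(2\pi e)$. Hence we have the exact identity

$$\mathcal D_k=\tfrac12\mathbb E\big[\log\det\hat S+w^\top\hat S^{-1}w-rp\big]-rI_\sigma.$$

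Since $\hat S\ge I$, replacing $w$ by $w^\circ$ costs $O(n\sigma^{1/12})$. Next,

$$w^{\circ\top}(\hat S^{-1}-S^{-1})w^\circ=(\hat S^{-1}w^\circ)^\top(S-\hat S)S^{-1}w^\circ.$$

By (11) and Hölder's inequality, its expected modulus is at most

$$n\Gamma\|w^\circ\|_2\|e_k\|_4\|S^{-1}w^\circ\|_4\le n\Gamma\sigma^{3/4}.$$

Here we used that $S^{-1}w^\circ$ is conditionally Gaussian with covariance at most $I$.

Applying (11) to a vector of independent random signs gives the Frobenius bound $\|\hat S-S\|_F\le\Gamma n^{1/4}|e_k|_4$. Since $S,\hat S\ge I$, their log-determinants differ by at most $\sqrt n\|\hat S-S\|_F$, whose expectation is at most $n\Gamma\sigma^{3/4}$. Averaging $w^{\circ\top}S^{-1}w^\circ$ given the true orbit now yields (20). ∎

**Proof of Theorem 1.** Lemmas 2 and 3 give the limit in (a), and (16) gives the positivity. Part (b) follows from (20) and Lemmas 2, 4 and 5.

*Upper bound in (c).* Let $\bar w$ and $\Omega$ be the mean and covariance of $w$ given $\mathcal Y_k$. Gaussian laws maximize entropy at fixed covariance. With $\phi(s)=s-1-\log s\ge0$, this gives

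$$\mathcal D_k\ge\tfrac12\mathbb E\big[\bar w^\top\hat S^{-1}\bar w+\operatorname{tr}\phi(\hat S^{-1/2}\Omega\hat S^{-1/2})\big].\tag{21}$$

By (19), $\bar w=\hat U(\bar x_k-x_k^a)/\sigma+\mathbb E[\varrho|\mathcal Y_k]$.

With full observation, $\hat U$ always has a bounded inverse. In general, it has a bounded left inverse when $x_k^a$ lies in a fixed neighborhood of $X$. By (15), the complementary event has probability at most $\Gamma\sigma^3$. Since $|u|^2\le C/\sigma^2$, that event contributes at most $\Gamma\sigma$ to second moments of $u$. Equations (7) and (21) therefore give

$$\frac{\mathcal E_k-\mathcal E_*}{\sigma^2}\le C\mathcal D_k+n\Gamma\sigma.\tag{22}$$

Now use (b).

*Lower bound in (c).* Given $\mathcal Y_k$, the law of $w$ is a Gaussian convolution. Differentiating its density $\pi$ gives Tweedie's identity $\nabla\log\pi(w)=-\mathbb E[\zeta|\mathcal Y_{k+r}]$.

The Gaussian logarithmic Sobolev inequality [16] states that, for $\gamma=N(0,\hat S)$,

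$$\mathrm{KL}(\pi\|\gamma)\le\tfrac12\|\hat S\|\int|\nabla\log(\pi/\gamma)|^2\,d\pi.$$

Consequently,

$$\mathcal D_k\le C\,\mathbb E\big|\mathbb E[\zeta-\hat S^{-1}w\,|\,\mathcal Y_{k+r}]\big|^2.\tag{23}$$

Define $\mathcal K=P_TU^\top S^{-1}$, $\Phi=DM^r$ and $v=\hat{\mathcal K}w-u$. Consider the $\mathcal Y_{k+r}$-measurable estimate

$$x^+=M^r(x_k^a)+\sigma\hat\Phi\hat{\mathcal K}w.$$

Using $U\mathcal K=I-S^{-1}$, (15) and (19), we have, with errors $o(1)$ in $L^2$,

$$\zeta-\hat S^{-1}w\simeq\hat Uv,\qquad\frac{x^+-x_{k+r}}\sigma\simeq\hat\Phi v\simeq\Phi\big[(I-\mathcal KU)\varepsilon_k+\mathcal K\zeta\big].\tag{24}$$

The matrices $\hat U$ and $\hat\Phi^{-1}$ are bounded and $\mathcal Y_k$-measurable. Thus (23) and (7) give

$$\mathcal D_k\le\frac C{\sigma^2}\mathbb E|x^+-\bar x_{k+r}|^2+o(1)=\frac C{\sigma^2}\big(\mathbb E|x^+-x_{k+r}|^2-\mathcal E_*\big)+o(1).$$

Because $\Sigma\le P_T$, the bracket in (24) has conditional covariance at most $(J_T+U^\top U)^{-1}$. Shifting indices in (4) gives $\Phi^\top J_T(x_{k+r})\Phi\le J_T+U^\top U$. The last expression in (24) therefore has conditional covariance at most $P_T(x_{k+r})$. Hence

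$$\mathbb E|x^+-x_{k+r}|^2\le\sigma^2(p_*+o(1))=\mathcal E_k+o(\sigma^2).$$

Together with (b), this proves the lower bound.

*Part (d).* The first equivalence follows from (c). Suppose that $h=\Lambda$, so that $\mathcal D_k\to0$. For every $\eta>0$ there is $C_\eta$ with $|s-1|\le\eta+C_\eta\phi(s)$ for all $s>0$. Thus (21) implies $\Omega-\hat S\to0$ in $L^1$. By (19),

$$\Omega=I+\hat U\operatorname{Cov}(u|\mathcal Y_k)\hat U^\top+o(1)\quad\text{in }L^1.$$

Removing $\hat U$ as in the upper bound gives $\operatorname{Cov}(u|\mathcal Y_k)-P_T(x_k^a)\to0$ in $L^1$. By (11) and (15), we may replace $x_k^a$ by $x_k^f$, which proves (9).

Conversely, taking the expected trace in (9) gives $\mathcal E_*/\sigma^2\to p_*$. Parts (a) and (c) then force $h=\Lambda$. ∎

**Proof of the Corollary.** By stationarity, we may start the plain scheme so that $k-1$ and $k$ are admissible. By (7) and Theorem 1, both filters are within $o(\sigma)$ of the Bayesian mean in $L^2$. Hence $x_j^\theta-x_j=\sigma\varepsilon_j+o(\sigma)$ for $j=k-1,k$.

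Put $g_k=\xi_k-H_kA_k\varepsilon_{k-1}$. In $L^2$, the innovation of $x^\theta$ is $\sigma g_k+o(\sigma)$, and by (13) its increment is $\sigma K_kg_k+o(\sigma)$. Both gains in the statement are bounded and differ from $K_k$ by $o(1)$ in probability. Since $g_k$ has bounded fourth moments, either may replace $K_k$. ∎

### D. Main interpretation

The conjecture of Ref. [1] raises two separate questions.

The first is whether a single state can determine the covariance of its own error. Lemmas 2 and 3 show that it can, for every $\mu$. The map (3) exists by monotonicity, and its approximation $P_T$ is regular enough to be evaluated off the attractor. By (11), $P_T$ is nearly constant on the scale of the error, so the scheme does not hide a memory in the last digits of the state.

The second is whether the past observations contain anything more. The multiplicative ergodic theorem cannot settle this. It applies to an unstable periodic orbit, where $P\ne0$, yet the Bayesian filter eventually knows that orbit exactly. Identity (20) gives the general answer. The Gaussian forecast treats every expanding direction as a source of information, at total rate $\Lambda$, whereas the dynamics supply information at rate $h$. The difference is what an ideal filter can still exploit.

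### E. Locality and scalability

All the estimates leading to (20) and (22) are uniform in $n$. It remains to make the convergence $\bar h(t)\to h$ uniform per site.

**Lemma 7.** *For L96, there are $C$ and $t_0$, depending only on $B,F,\Delta t$, such that*

$$h-\bar h(t)\le Cn\,\frac{\log t}t\qquad(t\ge t_0).$$

In fixed dimension, bounds of this type go back to Yomdin's work on analytic maps [17]. Here we need the constant to be linear in $n$, which Supplement C establishes.

**Proof of Theorem 2.** The trace term in (20) is nonnegative by Lemma 2. Lemmas 4, 5 and 7, with $t=\frac12\log(1/\sigma)\ge T$, give

$$\mathcal D_k\le\Lambda_T+\frac n{2T}-h+Cn\frac{\log T}T+Cn\sigma^{1/12}.$$

Combining this with (22) proves (10). The decay of the gain is proved in Supplement A. ∎

## V. CONCLUSIONS

For observable dynamics with an SRB measure, the stationary Bayesian filter has mean square error $\sigma^2p_*+o(\sigma^2)$, and an explicit filter carrying one state attains it. That state also determines, asymptotically, the Bayesian covariance and the predictive law of the observations. When Pesin's formula fails, the same filter loses $\Lambda-h$ nats per cycle in logarithmic score and is strictly suboptimal in mean square.

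These results have the following limits.

- They concern small noise and a perfect model. We have not evaluated $\sigma_0$, so they do not certify the scores reported at $\sigma=1$ in Refs. [1, 2].
- We do not prove that L96 with $F=8$ has an SRB measure.
- Theorem 2 yields optimality uniformly in $n$ for families with bounded amplitude and with $(\Lambda_T-h)/n\to0$ uniformly. We do not establish these dynamical properties.
- With partial observations, the guarantee requires an accurate start and lasts $\exp(\sigma^{-1/4})$ cycles.

Direct evaluation of (4) is expensive. The Corollary thus gives learning a precise role: to provide a cheap approximation of an update that is otherwise determined at leading order.

## SUPPLEMENTARY MATERIAL

The proofs of Lemmas 1, 3 and 7 follow the references.

## DATA AVAILABILITY STATEMENT

This work is theoretical and involves no data or numerical experiments.

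---

## Supplementary material

### A. Regularity and locality of the gain (Lemma 1)

For a general system of fixed dimension, all norms are equivalent. Each $z_j$ is a $C^j$-Lipschitz function of $x$, and each term of (4) is a product of $O(T)$ bounded Lipschitz functions of the $z_j$. Thus $J_T$ is bounded by $\Gamma$ and is $\Gamma$-Lipschitz. The function $s\mapsto1/\max(s,\kappa)$ is Lipschitz on symmetric matrices in the Frobenius norm. Together with Taylor's theorem, this proves the lemma.

We now prove the version that is uniform in $n$ for L96.

*Step 1: the flow over one cycle is bounded.* For $R\ge1$ and a site $a$, put

$$\omega_i=R^{-1}e^{-|i-a|/R},\qquad\eta_a=\sum_i\omega_iu_i^2,\qquad\eta=\max_a\eta_a.$$

Then $\sum_i\omega_i\le3$, $|\omega_i-\omega_{i+1}|\le2\omega_i/R$ and $|u|_\infty\le\sqrt{R\eta}$. Advection contributes $2\sum_i(\omega_i-\omega_{i+1})u_{i-1}u_iu_{i+1}$ to $\dot\eta_a$. Hence

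$$|\dot\eta_a|\le4R^{-1/2}\eta^{3/2}+3\eta+3F^2.$$

The right side is at most $7\eta+3F^2$ while $\eta\le R$. Initially $\eta\le3B^2$. Choose $R>(3B^2+F^2)e^{7\Delta t}$. Gronwall's inequality then gives $\eta<R$, and hence $|u|_\infty\le R$, throughout $[-\Delta t,\Delta t]$.

*Step 2: tangent maps.* For a matrix $Y$, let $[Y]$ be the largest row or column sum of $|Y_{ij}|e^{|i-j|}$. This norm is submultiplicative and dominates every $\ell^q$ operator norm.

Along the trajectories of Step 1, the Jacobian of the vector field is banded and bounded. Gronwall's inequality gives $[Y]\le C$ for all tangent propagators over at most one cycle, and for their inverses. Thus $M^{\pm1}$ is $C$-Lipschitz on the convex set $\mathcal B$ in every $\ell^q$, and

$$[Z_j]\le\Gamma\quad(j\le T),\qquad[J_T]\le\Gamma.\tag{S1}$$

Since the vector field is quadratic, the difference of its Jacobians at $u$ and $u'$, applied to $v$, is a fixed finite sum of componentwise products of shifts of $u-u'$ and $v$. Duhamel's formula and Hölder's inequality give

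$$|(Y(x)-Y(x'))v|\le C|x-x'|_4|v|_4\tag{S2}$$

for $Y=D(M^{\pm1})$ and their transposes. Integration along a segment proves (12). Telescoping the products in (4) gives (S2) for $J_T$, with $\Gamma$ in place of $C$.

*Step 3: inversion.* We use the Combes–Thomas argument [18]. Let $\gamma=1/(2[J_T])$ and $E=\operatorname{diag}(e^{\gamma|i-a|})$. Since $e^{\gamma s}-1\le\gamma e^s$ for $s\ge0$, the Euclidean norm of $EJ_TE^{-1}-J_T$ is at most $1/2$. Since $J_T\ge I$, the norm of $EP_TE^{-1}$ is at most $2$. Therefore

$$|(P_T)_{ia}|\le2e^{-\gamma|i-a|}.$$

This proves the decay stated in Theorem 2 and the $\ell^4$ bound in (11). The identity

$$P_T(x)-P_T(x')=P_T(x)\big(J_T(x')-J_T(x)\big)P_T(x')$$

gives the remaining bound for $P_T$. One more telescoping gives it for $S$. ∎

### B. Nonlinear stability of the two schemes (Lemma 3)

**Plain scheme.** Consider the event that $|\xi_j|\le\sigma^{-1/4}$ for $-r<j\le k$. Its complement has probability at most $C(k+r)\exp(-\sigma^{-1/2}/4)$. At admissible times, this is smaller than every power of $\sigma$.

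While the clipping in (5) is inactive, Taylor expansion and Lemma 1 give

$$e_j=\Psi_je_{j-1}+\sigma K_j\xi_j+R_j,\qquad|R_j|\le\Gamma(|e_{j-1}|+\sigma|\xi_j|)^2.$$

By Lemma 2, a product of $s$ consecutive matrices $\Psi_j$ has norm at most $\Gamma\alpha^{s/2}$.

On the event considered, $|e_0|\le C\sigma^{3/4}$ by (2). If all earlier errors are at most $\sigma^{2/3}$, summing the recursion bounds the next unclipped error by $\Gamma(\sigma^{3/4}+\sigma^{4/3})\le\sigma^{2/3}$. By induction, the clipping is never active and $|e_j|\le\Gamma\sigma^{3/4}$ for $j\le k$. Subtracting $\sigma$ times (13) yields

$$|e_k-\sigma\varepsilon_k|\le\Gamma\alpha^{k/2}|e_0-\sigma\varepsilon_0|+\Gamma\sigma^{4/3}.$$

For $k\ge T^3$, the factor $\alpha^{k/2}\le e^{-T^2/2}$ is smaller than every power of $\sigma$. The complementary event contributes negligibly, because $e_k$ is bounded and $\varepsilon_k$ has bounded moments. This proves (15).

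**Guarded scheme.** The argument uses only Lemmas 1 and 2 and (S1). In fixed dimension (S1) is automatic, so the proof covers every fully observed system.

Write $\chi_k=\chi(d_k)$. Its definition gives three properties:

- Its diagonal entries lie in $[0,1]$ and are $1/\ell$-Lipschitz along the ring.
- $|\chi_kd_k|_\infty\le\delta$.
- An entry differs from $1$ only within distance $\ell$ of a site where the innovation exceeds $\delta$ in modulus.

*Step 1: a priori bound.* Let $a_k$ be the analysis before clipping. By (11), for every $k\ge1$,

$$\|e_k\|_4\le\|a_k-x_k\|_4\le C\sigma+\Gamma\delta\le\Gamma\delta.$$

This is the second bound in (15). Clipping changes a component only if its error is at least $1$, and then by no more than that error. Hence $\|\Pi a_k-a_k\|_2\le\|a_k-x_k\|_4^2\le\Gamma\delta^2$.

*Step 2: error equation.* Here $K_k=P_T(x_k)$. Put $g_k=\xi_k-A_k\varepsilon_{k-1}$, which satisfies $\|g_k\|_4\le C$, and put $\Delta_k=e_k-\sigma\varepsilon_k$.

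For $k\ge2$, replace $P_T(x_k^f)$ by $K_k$ in (6), and linearize the forecast while leaving $\chi_k$ unchanged. By Lemma 1 and Step 1, each operation costs at most $\Gamma\delta^2$ in $\|\cdot\|_2$. Since $\varepsilon_k=\xi_k-(I-K_k)g_k$, we obtain

$$\Delta_k=(I-K_k)\chi_kA_k\Delta_{k-1}+\sigma(I-K_k)(I-\chi_k)g_k+R_k,\qquad\|R_k\|_2\le\Gamma\delta^2.\tag{S3}$$

*Step 3: the guard preserves contraction.* Let $|v|_G^2=v^\top G_kv=\sum_{j=1}^T\alpha^j|Z_jv|^2$, with $Z_j$ evaluated at $x_k$. As in Lemma 2, $|(I-K_k)v|_{(k)}\le|v|_G$.

The $(a,b)$ entry of the commutator $Z_j\chi_k-\chi_kZ_j$ has modulus at most $|(Z_j)_{ab}|\,|a-b|/\ell$. By (S1), the commutator has norm at most $\Gamma/\ell$. Since $0\le\chi_k\le I$, it follows that $|\chi_kv|_G\le|v|_G+\Gamma|v|/\ell$. With (14), this gives

$$|(I-K_k)\chi_kA_kv|_{(k)}\le(\sqrt\alpha+\Gamma/\ell)|v|_{(k-1)}\le e^{-1/(4T)}|v|_{(k-1)}.$$

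This bound holds for every realization of $\chi_k$. Iterating (S3) and applying Minkowski's inequality therefore gives, for $k>k_0\ge1$,

$$\|\Delta_k\|_2\le\Gamma e^{-(k-k_0)/(4T)}\delta+\Gamma\sigma\sup_{k_0<j\le k}\|(I-\chi_j)g_j\|_2+\Gamma\delta^2.\tag{S4}$$

*Step 4: the guard is rarely active.* Taking $k_0=1$ in (S4) gives $\|e_j\|_2\le\Gamma\sigma$ for $j\ge T^3/2$. Hence $\|d_j\|_2\le\Gamma\sigma$ for $j>\lceil T^3/2\rceil$. By Chebyshev's inequality, the expected fraction of sites at which $\chi_j$ differs from $1$ is then at most

$$(2\ell+1)\Gamma\sigma^2/\delta^2\le\Gamma\sigma^{2/5}.$$

Hölder's inequality gives $\|(I-\chi_j)g_j\|_2\le\Gamma\sigma^{1/10}$. Apply (S4) again, with $k_0=\lceil T^3/2\rceil$. For all $k\ge T^3$, we obtain $\|\Delta_k\|_2/\sigma\le\Gamma\sigma^{1/10}\le\sigma^{1/12}$. ∎

### C. Entropy per site at small scales (Lemma 7)

Following Yomdin's idea [17], we replace nearby orbits by polynomial ones. We count these with the following theorem of Basu, Pollack and Roy [19].

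*Let $V\subset\mathbb R^N$ be an algebraic set of real dimension $n$, defined by polynomials of degree at most $q$. Then $s$ polynomials of degree at most $q$ realize at most*

$$\sum_{j=0}^n\binom sj4^j\,q(2q-1)^{N-1}\tag{S5}$$

*sign vectors on $V$.*

By Step 1 of Supplement A and Gronwall's inequality for the complexified equation, there are $\rho_0>0$ and $a\ge e$, independent of $n$, with the following property. The map $M$ extends holomorphically to the complex polydisc of radius $\rho_0$ around each point of $\mathcal B$, and is $a$-Lipschitz there. In this subsection, distances are measured in $\ell^\infty$.

For large $t$, put

$$\tau=\Big\lfloor\frac t{4\log a}\Big\rfloor,\qquad b=\lceil t\rceil,\qquad m=b\tau,\qquad q=b+12.$$

Fix a grid $Q$ of side $e^{-t}$, an itinerary at times $0,\dots,m-1$, and one orbit $(\check x_k)$ in $X$ with that itinerary.

*Step 1: polynomial approximation.* The maps

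$$f_i(v)=M^\tau(\check x_{i\tau}+v)-\check x_{(i+1)\tau}$$

are holomorphic, $e^{t/4}$-Lipschitz and bounded by $1$ on $|v|_\infty\le e^{-t/2}$. Let $p_i$ be the Taylor polynomial of $f_i$ of degree $q$. Cauchy's estimate along complex lines gives, for $|v|_\infty\le2e^{-t}$,

$$|f_i(v)-p_i(v)|_\infty\le\sum_{j>q}(2e^{-t/2})^j\le e^{-qt/4}.$$

For any orbit $(x_k)$ in $X$ with the fixed itinerary, define $v_0=x_0-\check x_0$ and $v_{i+1}=p_i(v_i)$. The errors $\epsilon_i=|v_i-(x_{i\tau}-\check x_{i\tau})|_\infty$ satisfy $\epsilon_0=0$ and

$$\epsilon_{i+1}\le e^{t/4}\epsilon_i+e^{-qt/4}$$

as long as $|v_i|_\infty\le2e^{-t}$. Induction gives both this condition and $\epsilon_i\le e^{(i-q)t/4}\le e^{-3t}$ for all $i<b$.

*Step 2: counting.* The point $(v_0,\dots,v_{b-1})$ belongs to the algebraic set in $\mathbb R^{nb}$ defined by $v_{i+1}=p_i(v_i)$. This set is a graph over $v_0$, so it has dimension $n$.

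Record the signs of the point relative to the coordinate hyperplanes at all multiples of $e^{-3t}$ in $[-1,1]$. There are $s\le3nb\,e^{3t}$ such hyperplanes. By (S5), the logarithm of the number of possible records is at most

$$n\log(4es/n)+nb\log(2q)\le Cn\,t\log t.$$

Two orbits with the same itinerary and record are within $3e^{-3t}$ at the times $i\tau$, $i<b$. They are therefore within $3e^{-3t}e^{t/4}\le e^{-5t/2}$ at all times $0\le k<m$. Choose one representative orbit $(x_k')$ for each itinerary and record that occur.

*Step 3: summing over scales.* Let $Q'$ be a grid of side $e^{-2t}$. The conditional entropy inequality for partitions [15], applied to $M^m$, gives

$$h(Q')\le h(Q)+\frac1m\operatorname{Ent}\big((Q'(x_k))_{k<m}\,\big|\,(Q(x_k))_{k<m}\big).$$

By Step 2, the conditional entropy is at most

$$Cn\,t\log t+\sum_{k=0}^{m-1}\operatorname{Ent}(Q'(x_k)\,|\,x_k').$$

The representatives do not depend on the shift of $Q'$. Average over that shift using (18) with $\theta=e^{-t/2}$, and then over the shift of $Q$. Since $m\ge t^2/C$, we obtain

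$$\bar h(2t)\le\bar h(t)+Cn\frac{\log t}t+Cne^{-t/4}.$$

Summing this inequality at $t,2t,4t,\dots$ and using $\bar h(2^jt)\to h$ proves the lemma. ∎
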